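\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{The equation of state for two-dimensional hard-sphere gases: Summing the logarithms up to order $(a/\lambda)^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressure of a two-dimensional quantum gas of hard spheres of diameter $a$ depends on the interaction through $1/L$, where $L=\ln(\lambda/a)$ and $\lambda$ is the thermal wavelength. Any finite expansion in $1/L$ leaves an error larger than every power of $a/\lambda$. We sum the whole expansion, for bosons and fermions of any spin and for every fugacity $|z|<1$. We prove that its Borel transform is analytic along the interval $[0,2)$, and that the Borel integral gives the pressure in the thermodynamic limit with an error $O((a/\lambda)^{2}L^{4})$. The same formula holds for other short-range repulsive potentials. Except possibly for spinless bosons, the power $2$ in the error cannot be increased.
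\end{abstract}

PACS numbers: 05.30.-d, 05.70.Ce

\vskip0.5cm

Dai and Xie \cite{DX} proposed an equation of state for the two-dimensional quantum hard-sphere gas with terms of order $a/\lambda$ and $(a/\lambda)^{2}$. In two dimensions, however, the interaction first appears through powers of $1/L$, with $L=\ln(\lambda/a)$. To reach the accuracy $(a/\lambda)^{2}$, all these powers must be summed. This is done in the present paper. For spin $j$ let $g=2j+1$, let $\eta=+1$ for bosons and $\eta=-1$ for fermions, and put $\omega=(g+\eta)/2$ and $h_{\sigma}(z)=\eta\sum_{n\geq1}(\eta z)^{n}/n^{\sigma}$. Our result is the following.

\medskip\noindent\textbf{Theorem.} \textit{Fix $z_{0}<1$. There is a function $B(z,s)$, independent of $a$ and $\lambda$, which is analytic for $|z|\leq z_{0}$ and $s$ in a complex neighbourhood of $[0,2)$, and satisfies $|B|\leq C(2-s)^{-4}$ on this interval, such that as $a/\lambda\rightarrow0$}
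\begin{equation}
\lambda^{2}\frac{P}{k_{B}T}=gh_{2}(z)+\int_{0}^{2-1/L}\left(\frac{a}{\lambda}\right)^{s}B(z,s)\,ds+O\left(\left(\frac{a}{\lambda}\right)^{2}L^{4}\right)\label{eos}
\end{equation}
\textit{uniformly for $|z|\leq z_{0}$. Near $s=0$ we have $B=\sum_{k\geq1}c_{k}(z)s^{k-1}/(k-1)!$, where $c_{k}$ is the coefficient of $L^{-k}$ in perturbation theory, defined by Eq. (\ref{ck}). For fixed $D\geq1$, Eq. (\ref{eos}) holds with the same $B$ for every nonnegative, radial, spin-independent potential with scattering length $a$ and range at most $Da$ that is bounded outside a possible hard core.}

\medskip
In section 1 we describe the approach and give the three estimates on which it rests. In section 2 we derive Eq. (\ref{eos}), calculate the first coefficients, and compare with earlier formulas. Section 3 contains the conclusions. Two calculations are placed in the Appendix.

\section{Hard-sphere gases as gases with soft cores: An approach to power-law accuracy}

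The logarithmic coupling of two-dimensional gases goes back to Schick and Bloom \cite{Schick}. At zero temperature the leading term was proved in \cite{LY}. The second order is now known for bosons \cite{FGJMO} and, as an upper bound, for fermions \cite{HSS}. At positive temperature, Ren \cite{Ren} calculated the pressure of spinless bosons to order $L^{-2}$ by diagrams. For the Bose free energy, the first order is proved in \cite{DMS} and a second-order upper bound in \cite{HJ}; these works reach low temperatures that we do not treat. For one Brownian path and a small obstacle, Le Gall \cite{LeGall} obtained an expansion to all logarithmic orders. In all these results the error is an inverse power of the logarithm.

We replace the hard core by a wider and weaker potential with the same scattering length, an idea that goes back to Dyson \cite{Dyson}. We show that a replacement within radius $R$ changes the pressure by only $R^{2}\ln^{2}(1/R)$, even when the potentials are complex. For each $R$, the weak potential has a Borel summable pressure. The factor $R^{2}$ then makes the Borel transforms converge for $s<2$ as $R\rightarrow0$. That the cutoff dependence of a theory governs its Borel singularities (renormalons) is an idea from field theory \cite{Parisi}. Renormalons of the two-dimensional contact interaction were studied for a one-particle model in \cite{PVdB}.

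\medskip\noindent\textit{The loop representation.} We use units in which the kinetic energy is $-\Delta$ and $k_{B}T=1$, so that $\lambda^{2}=4\pi$. Fix $z_{0}<z_{1}<z_{2}<z_{3}<1$. The constants $C,c>0$ depend only on these numbers, $j$ and $D$, and $R$ is always small enough.

The pair potential is written as $2v$, so the relative Hamiltonian is $2(-\Delta+v)$. We call $v$ \textit{admissible with range $R$} if it is radial, vanishes for $r>R$, equals $+\infty$ on a (possibly empty) disc of radius less than $R$, and is bounded with $\operatorname{Re}v\geq0$ elsewhere.

Let $P_{xy}^{t}$ be the Wiener measure from $x$ to $y$, of mass $(4\pi t)^{-1}e^{-|x-y|^{2}/4t}$. Closed loops $X$ are distributed according to
\[
\mu(dX)=\sum_{n\geq1}\frac{g\eta^{n-1}z^{n}}{n}\int dx\,P_{xx}^{n}(dX).
\]
We cut a loop of duration $n$ at the multiples of $1/2$ into $2n$ \textit{pieces}. With time read modulo $1$, each piece lies in one of the two \textit{windows} $[0,\frac12]$ and $[\frac12,1]$. Two pieces in the same window have the weight $w(\gamma,\gamma')=\exp[-2\int v(\gamma-\gamma')dt]$. We say that they \textit{touch} if their distance is at most $R$ at some time. Thus $|w|\leq1$, and $w=1$ unless the pieces touch. The grand partition function is \cite{Ginibre}
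\begin{equation}
\Xi_{\Lambda}=\sum_{p\geq0}\frac{1}{p!}\int\mu_{\Lambda}(dX_{1})\cdots\mu_{\Lambda}(dX_{p})\prod w(\gamma,\gamma'),\label{Xi}
\end{equation}
where the product is over all pairs of distinct pieces in a common window. For Dirichlet walls, $\mu_{\Lambda}$ is $\mu$ restricted to loops inside the square $\Lambda$. We shall see that the pressure is unchanged if only the endpoints of the pieces must lie in $\Lambda$.

Divide each window into $\nu=\lceil1/(2R^{2})\rceil$ \textit{blocks} of duration $\delta=1/(2\nu)$, so that $R^{2}/2\leq\delta\leq R^{2}$. Let $\xi_{k}(\gamma)$ be the diameter of $\gamma$ during block $k$, and put $Q(\gamma)=\sum_{k}(\delta+\xi_{k}^{2})$. Let $E$ denote the expectation over a free Brownian path $Z$. The variables $\xi_{k}(Z)^{2}/\delta$ are independent, with a fixed law that has an exponential moment. Hence, for fixed $b$ and for $t\leq1/2$ a multiple of $\delta$,
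\begin{equation}
\begin{gathered}
Ee^{bQ}\leq C,\qquad E[(\delta+\xi_{k}^{2})e^{bQ}]\leq C\delta,\\
E[(\delta+\xi_{k}^{2})(\delta+\xi_{l}^{2})e^{bQ}]\leq C\delta^{2},\qquad\int P_{xy}^{t}(d\gamma)e^{bQ(\gamma)}\leq\frac{C}{t}.
\end{gathered}\label{gauss}
\end{equation}
For the last bound, write the bridge as $x+Z_{u}+(u/t)(y-x-Z_{t})$. Its $Q$ is at most $6Q(Z)+3\delta|x-y|^{2}/t$, and the second term is absorbed by the Gaussian.

Let $S(\gamma)$ be the area of the $R$-neighbourhood of a path. Then $S(\gamma-\gamma')$ is the measure of the translations of $\gamma'$ that touch $\gamma$. Covering each block by a disc gives $S(\gamma-\gamma')\leq3\pi[Q(\gamma)+Q(\gamma')]$. We define
\begin{equation}
\alpha(\gamma)=K\left[ES(\gamma-Z)^{2}\right]^{1/2}\leq C[1+Q(\gamma)],\qquad K=\frac{g}{\pi}\ln\frac{1}{1-z_{3}}.\label{alpha}
\end{equation}
These definitions also apply when $\gamma$ is given on only some of the blocks.

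\medskip\noindent\textbf{(I) Convergence.} \textit{Let $|z|\leq z_{2}$ and let $v$ be admissible with range $R$. Then $\Xi_{\Lambda}\neq0$, and for both choices of $\mu_{\Lambda}$}
\[
\mathcal{P}[v]:=\lambda^{2}\lim_{\Lambda\uparrow\mathbb{R}^{2}}\frac{\ln\Xi_{\Lambda}}{|\Lambda|}=\sum_{N\geq1}b_{N}z^{N},\qquad|\mathcal{P}[v]|\leq C,\qquad|b_{N}|\leq Cz_{2}^{-N}.
\]
\textit{Suppose each loop gets an extra factor $f(X)$, with $|f|\leq1$ and $f=1$ unless $X$ touches one of the fixed paths $\gamma_{1},\gamma_{2},\ldots$. Then $\Xi_{\Lambda}$ changes by a factor of modulus at most $\exp\sum_{i}\alpha(\gamma_{i})$.}

\medskip
To prove this, absorb the self-interaction of each loop in $\mu_{\Lambda}$, and write the weight between two loops as $1+\zeta$. We use Theorem 1 of Ueltschi \cite{Ueltschi}. It assumes that $|1+\zeta|\leq1$, and that some $A\geq0$ satisfies $\int|\mu_{\Lambda}|e^{A}<\infty$ and
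\begin{equation}
\int|\mu_{\Lambda}|(dX')\,|\zeta(X,X')|\,e^{A(X')}\leq A(X).\label{KP}
\end{equation}
It states that $\ln\Xi_{\Lambda}=\sum_{p}\int\mu_{\Lambda}^{\otimes p}\varphi_{p}$, where $p!\,\varphi_{p}$ is the sum of $\prod\zeta$ over connected graphs, and that $\sum_{p}p\int|\mu_{\Lambda}|^{\otimes(p-1)}|\varphi_{p}(X,\cdot)|\leq e^{A(X)}$. The use of the area $S$ to check such a criterion follows \cite{PU}.

Take $A(X)$ to be the sum of $\alpha$ over the pieces of $X$. A planar Brownian curve has zero area, so $\alpha(Z)\rightarrow0$ in $L^{2}$ as $R\rightarrow0$. By (\ref{gauss}) and (\ref{alpha}), $M:=Ee^{4\alpha(Z)}\rightarrow1$. We may therefore assume $z_{2}M^{1/2}\leq z_{3}$.

Let $E_{n}$ be the expectation over a closed bridge of duration $n$. Its increments on a set of total duration at most $n/2$ have density at most $2$ relative to free increments. Applying the Schwarz inequality to the two windows gives $E_{n}e^{2A}\leq2M^{n}$. For any fixed $\gamma$ it follows that
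\begin{align}
2\int|\mu|(dX)e^{A(X)}\,\#\{\text{pieces of }X\text{ touching }\gamma\}
&=2\sum_{n}\frac{g|z|^{n}}{4\pi n}E_{n}\left[e^{A}S(\gamma-\gamma')\right]\nonumber\\
&\leq\frac{\alpha(\gamma)}{K}\sum_{n}\frac{gz_{3}^{n}}{\pi n}=\alpha(\gamma),\label{touch}
\end{align}
where $\gamma'$ is one piece of $X$ in the window of $\gamma$. This gives (\ref{KP}). Also $\int|\mu_{\Lambda}|e^{A}\leq C|\Lambda|$. Dominated convergence now gives the same limit for both choices of $\mu_{\Lambda}$, together with the stated bounds. Finally, the factor $f$ changes $\ln\Xi_{\Lambda}$ by at most $\int|\mu_{\Lambda}||1-f|e^{A}$, and (\ref{touch}) applies again. This proves (I). Only the two properties of $w$ noted before Eq. (\ref{Xi}), and translation invariance, were used.

\medskip\noindent\textbf{(II) Replacement of the core.} \textit{Let $v_{1}$ and $v_{2}$ be admissible with range $R$. Suppose their regular zero-energy solutions $\phi$ have the same value of $\kappa=R\phi'(R)/\phi(R)$, with $\operatorname{Re}\kappa\geq0$. Then, for $|z|\leq z_{2}$,}
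\begin{equation}
\left|\mathcal{P}[v_{1}]-\mathcal{P}[v_{2}]\right|\leq CR^{2}\ln^{2}(1/R).\label{replace}
\end{equation}

The two-body input is proved in Appendix A. If $G_{t}^{(i)}(x,y)$ is the kernel of $e^{-t(-\Delta+v_{i})}$, then
\begin{equation}
\iint\left|G_{t}^{(1)}-G_{t}^{(2)}\right|dx\,dy\leq CR^{2}\ln(1/R),\qquad R^{2}\leq t\leq1.\label{two}
\end{equation}
The task is to use this cancellation in the presence of all the other particles.

We use the second choice of $\mu_{\Lambda}$ and the weight $w_{\tau}=\tau w^{(1)}+(1-\tau)w^{(2)}$, to which (I) applies. In $\partial_{\tau}\ln\Xi_{\Lambda}$, one pair of pieces $\gamma_{1},\gamma_{2}$ in one window is singled out and carries the factor $w^{(1)}-w^{(2)}$. Let $H$ be the product of the weights between this pair and all other pieces. We must show that $|\partial_{\tau}\ln\Xi_{\Lambda}|\leq C|\Lambda|R^{2}\ln^{2}(1/R)$.

\textit{First, we isolate a time interval in which the pair is alone.} Keep the interaction of the pair with another piece $\gamma'$ in block $k$ with probability $\theta_{k}$, independently for different $k$. Call the resulting averaged weight $f_{\theta}(\gamma')$, and put $H(\theta)=\prod_{\gamma'}f_{\theta}(\gamma')$. Then $|f_{\theta}|\leq1$ and $H=H(1,\ldots,1)$. The derivative $\partial_{k}f_{\theta}$ with respect to $\theta_{k}$ is bounded by $2$, and vanishes unless $\gamma'$ touches the pair in block $k$. Likewise $\partial_{i}\partial_{l}f_{\theta}$ is bounded by $4$, and vanishes unless $\gamma'$ touches the pair in both blocks.

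For $0\leq i<l\leq\nu+1$ define
\[
H_{il}=\int_{0}^{1}d\theta_{i}\int_{0}^{1}d\theta_{l}\;\partial_{i}\partial_{l}H(\theta),
\]
with $\theta_{k}=0$ for $i<k<l$, and $\theta_{k}=1$ for $k<i$ and $k>l$. The derivative and the integral in $\theta_{i}$ are omitted if $i=0$, and those in $\theta_{l}$ are omitted if $l=\nu+1$. Telescoping on both sides of block $k$ gives
\[
H=\sum_{i<k<l}H_{il}+H_{k}',\qquad H_{k}'=\int_{0}^{1}d\theta_{k}\,\partial_{k}H(1,\ldots,\theta_{k},\ldots,1).
\]
Let $u_{I}^{(1)}$ and $u_{I}^{(2)}$ be the mutual weights of $\gamma_{1},\gamma_{2}$ on a set $I$ of blocks. Then $w^{(1)}-w^{(2)}=\sum_{k}u_{<k}^{(1)}(u_{k}^{(1)}-u_{k}^{(2)})u_{>k}^{(2)}$. Multiplying the two expansions, and summing over $k$ at fixed $i$ and $l$, we find
\begin{align}
(w^{(1)}-w^{(2)})H={}&\sum_{l\geq i+2}u_{\leq i}^{(1)}\left(u_{(i,l)}^{(1)}-u_{(i,l)}^{(2)}\right)u_{\geq l}^{(2)}\,H_{il}\nonumber\\
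&+\sum_{k}u_{<k}^{(1)}\left(u_{k}^{(1)}-u_{k}^{(2)}\right)u_{>k}^{(2)}\,H_{k}'.\label{split}
\end{align}
The factor $H_{il}$ does not depend on the motion of the pair in the interval $(i,l)$.

\textit{Second, we integrate out the rest of the gas.} By the product rule, the derivatives in $H_{il}$ and $H_{k}'$ single out at most two further pieces. Each term thus has $r\leq4$ marked pieces $\gamma_{1},\ldots,\gamma_{r}$. The loops containing them are recovered by choosing a permutation $\pi$, and joining the end of $\gamma_{e}$ to the start $x_{\pi(e)}$ of $\gamma_{\pi(e)}$ by an arc of duration $n_{e}-\frac12$, for $e=1,\ldots,r$. In these variables each marked piece is a free Brownian path with starting point distributed by $dx_{e}$. Each arc has the measure $\sum_{n}(\eta z)^{n}P^{n-1/2}$, and each cycle of $\pi$ has a factor $\eta g$.

The unmarked loops are integrated as in (\ref{Xi}), with an extra factor of the kind allowed in (I). After division by $\Xi_{\Lambda}$, they contribute at most $e^{\sum\alpha}$. The sum is over the pieces of the arcs and the marked pieces, with the interval $(i,l)$ removed from $\gamma_{1}$ and $\gamma_{2}$. For an arc, we apply the last bound of (\ref{gauss}) to one piece and integrate the other pieces freely:
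\[
\sup_{x,y}\sum_{n}|z|^{n}\int P_{xy}^{n-1/2}e^{\sum\alpha}\leq C\sum_{n}z_{2}^{n}M^{(n-1)/2}\leq C.
\]
All remaining weights have modulus at most $1$. The rest of the gas therefore contributes a factor that is independent of the motion of the pair in $(i,l)$, and is bounded by $C1_{\Lambda}(x_{1})\prod_{e}e^{CQ(\gamma_{e})}$. Here that interval is omitted from $Q(\gamma_{1})$ and $Q(\gamma_{2})$.

\textit{Third, we integrate over the marked pieces.} In the first line of (\ref{split}), we integrate over the motion of the pair in $(i,l)$ before taking absolute values. This interval has duration $t=(l-i-1)\delta$. The result is the free centre-of-mass kernel times $G_{2t}^{(1)}-G_{2t}^{(2)}$. By (\ref{two}), its absolute integral per unit area is at most $d:=CR^{2}\ln(1/R)$.

Put $\varrho_{k}=\delta+\xi_{k}(\gamma_{1})^{2}+\xi_{k}(\gamma_{2})^{2}$. Suppose a third piece $\gamma'$ touches the pair in block $k$. At either end of that block it lies within $R+\xi_{k}(\gamma_{e})+\xi_{k}(\gamma')$ of $\gamma_{e}$, for $e=1$ or $2$. By (\ref{gauss}), its integral with weight $e^{CQ}$ is at most $C\varrho_{k}$. Suppose instead that the same piece touches the pair in both blocks $i$ and $l$. We then use its positions at the end of block $i$ and the start of block $l$, and the bound $C/t$ between them. This gives $C\varrho_{i}\varrho_{l}/t$. These bounds do not depend on the position of the pair.

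We now average over the increments of the pair outside $(i,l)$, which replaces each $\varrho$ by $C\delta$. Per unit area, the term $(i,l)$ is bounded by
\begin{itemize}
\item $Cd$, if $i=0$ and $l=\nu+1$;
\item $Cd\,\delta$, if exactly one of these equalities holds;
\item $Cd\,(\delta^{2}+\delta^{2}/t)$, if neither holds.
\end{itemize}
Since $\nu\delta=1/2$, the sum over $i$ and $l$ is at most $Cd\,(1+\ln\nu)$.

In the second line of (\ref{split}), $\gamma_{1}$ must touch $\gamma_{2}$ in block $k$, and a third piece must touch the pair in the same block. Each term is at most $C\delta^{2}$ per unit area, and their sum is at most $C\delta$. Integrating over $\tau$ proves (\ref{replace}).

\medskip\noindent\textit{The soft cores.} For integers $m\geq m_{0}$, with $m_{0}$ large, let
\[
R_{m}=\lambda e^{-m},\qquad v_{m}=qR_{m}^{-2}\,1_{\{r<R_{m}\}}.
\]
The zero-energy logarithmic derivative at $R_{m}$ is
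\[
\kappa=\sqrt{q}\,I_{1}(\sqrt{q})/I_{0}(\sqrt{q})=q/2-q^{2}/16+\cdots.
\]
Near $0$ this relation has an analytic inverse, with $1/q=1/(2\kappa)+O(1)$. We treat $L$ as a complex variable and fix $q$ by
\begin{equation}
\kappa=\frac{1}{L-m}.\label{kappa}
\end{equation}
Outside the core, the zero-energy solution is then proportional to $L+\ln(r/\lambda)$. For $L=\ln(\lambda/a)$ this is $\ln(r/a)$, the hard-sphere solution. There is a constant $C_{0}$ such that $\operatorname{Re}q\geq0$ whenever $\operatorname{Re}L\geq m+C_{0}$, so (I) and (II) apply in this half-plane. We also need a bound that allows attraction. It is proved in Appendix B.

\medskip\noindent\textbf{(III) Small coupling of arbitrary phase.} \textit{The coefficient $b_{N}$ of the potential $v_{m}$ is an entire function of $q$, and $|b_{N}|\leq C^{N}$ for $|q|\leq c/(N+m)$.}

\medskip
It is essential that the denominator is the sum $N+m$. This makes the domain of the Borel transform independent of $m$.

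\section{The equation of state for two-dimensional hard-sphere gases}

Let $|z|\leq z_{0}$, and write the interaction part of the soft-core pressure as
\[
Y_{m}(L)=\mathcal{P}[v_{m}]-gh_{2}(z)=\sum_{N}y_{mN}(L)z^{N}.
\]
The potentials $v_{m}$ and $v_{m+1}$ have the same logarithmic derivative (\ref{kappa}) at $R_{m}$. With $C_{1}=C_{0}+1$, (II) gives
\begin{equation}
|Y_{m+1}(L)-Y_{m}(L)|\leq Cm^{2}e^{-2m},\qquad\operatorname{Re}L\geq m+C_{1}.\label{step}
\end{equation}

We shall twice use the two-constants theorem \cite{Ransford} in the following form. Let a function be analytic and bounded by $M_{1}$ in a bounded domain, and bounded by $M_{0}\leq M_{1}$ on a closed segment in it. Then its modulus is at most $M_{0}^{1-\varpi}M_{1}^{\varpi}$. Here $\varpi$ is the harmonic measure of the outer boundary in the slit domain. It is continuous and vanishes on the segment.

\medskip\noindent\textit{The Borel transform for soft cores.} By (III), $|y_{mN}|\leq C^{N}$ in a disc $|\kappa|\leq c/(N+m)$. By (I), $|y_{mN}|\leq Cz_{2}^{-N}$ on the positive radius of this disc. The two-constants theorem gives $|y_{mN}|\leq Cz_{1}^{-N}$ in a concentric disc that is smaller by a fixed factor. Together with (I), this shows that $y_{mN}(L)$ is analytic and bounded by $Cz_{1}^{-N}$ outside the set
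\[
\mathcal{K}=\{\operatorname{Re}L\leq m+C_{0},\ |L-m|\leq\rho_{N}\},\qquad\rho_{N}=C_{2}(N+m),
\]
for a large constant $C_{2}$. It vanishes at infinity, where $q=0$. The origin lies in $\mathcal{K}$, at distance at least $1$ from its boundary. As in the Nevanlinna--Sokal argument \cite{Sokal}, we take an inverse Laplace transform:
\begin{equation}
F_{m}(s)=\sum_{N}\frac{z^{N}}{2\pi i}\oint_{\partial\mathcal{K}}e^{Ls}\,\frac{y_{mN}(L)}{L^{2}}\,dL.\label{Fm}
\end{equation}
If $s$ is within $\epsilon$ of a real $t\geq0$, the $N$-th term is at most $C\rho_{N}(z_{0}/z_{1})^{N}e^{(m+C_{0})t+2\rho_{N}\epsilon}$. Fix $\epsilon$ so that $e^{2C_{2}\epsilon}z_{0}<z_{1}$. Then $F_{m}$ is analytic in the $\epsilon$-neighbourhood of $[0,\infty)$, with
\begin{equation}
|F_{m}(s)|\leq Ce^{(m+C_{0})t+Cm}.\label{crude}
\end{equation}

Let $c_{k}^{(m)}(z)$ be the coefficient of $L^{-k}$ in $Y_{m}$. It is given by ordinary perturbation theory in $q$ up to order $k$, re-expanded by means of (\ref{kappa}). Evaluating (\ref{Fm}) at infinity gives
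\[
F_{m}(s)=\sum_{k\geq1}c_{k}^{(m)}\frac{s^{k+1}}{(k+1)!}\qquad(|s|<\epsilon).
\]
For real $s\geq0$, the contours can be opened into any vertical line with $\operatorname{Re}L\geq m+C_{0}$. Hence
\begin{equation}
F_{m}(s)=\frac{1}{2\pi i}\int e^{Ls}\frac{Y_{m}(L)}{L^{2}}dL,\qquad Y_{m}(L)=L^{2}\int_{0}^{\infty}e^{-Ls}F_{m}(s)\,ds,\label{laplace}
\end{equation}
the second formula holding for $L>m+C_{0}$.

\medskip\noindent\textit{The limit of small cores.} Put $f_{m}=F_{m+1}-F_{m}$. Using (\ref{step}) in (\ref{laplace}) on the line $\operatorname{Re}L=m+C_{1}$, we obtain
\begin{equation}
|f_{m}(s)|\leq Cm\,e^{(s-2)m+C_{1}s},\qquad s\geq0.\label{fine}
\end{equation}
The function $f_{m}(s)e^{(2-s)m}/m$ is thus bounded by $C$ on $[0,3]$. By (\ref{crude}) it is bounded by $e^{Cm}$ in the $\epsilon$-neighbourhood of $[0,3]$. The two-constants theorem gives
\begin{equation}
|f_{m}(s)|\leq Cm\exp\left\{m\left[\operatorname{Re}s-2+C\varpi(s)\right]\right\},\label{complex}
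\end{equation}
with $\varpi$ independent of $m$. The square bracket is negative on an open set containing $[0,2)$. On this set $F_{m}$ converges locally uniformly to an analytic function $F$, with $F(0)=F'(0)=0$. We define
\begin{equation}
B(z,s)=F''(s),\qquad c_{k}(z)=\lim_{m\rightarrow\infty}c_{k}^{(m)}(z).\label{ck}
\end{equation}
The limits $c_{k}$ exist, and $B$ has the Taylor series stated in the Theorem.

Near $[1,2]$ we have $\varpi(s)\leq C|\operatorname{Im}s|$. Cauchy's estimate on circles of radius $1/m$, applied to (\ref{complex}) and summed over $m$, gives
\begin{equation}
|F^{(i)}(s)|\leq C(2-s)^{-2-i},\qquad1\leq s<2,\quad i=0,1,2.\label{Fbound}
\end{equation}
This proves the bound on $B$.

\medskip\noindent\textit{The pressure.} Now let $L=\ln(\lambda/a)$, and let $v$ be the hard core or any potential allowed in the Theorem. Put
\[
m_{\ast}=\lfloor L-C_{1}-1-\ln D\rfloor,\qquad\sigma=2-1/L.
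\]
Then $Da<R_{m_{\ast}}\leq Ca$. The potentials $v$ and $v_{m_{\ast}}$ have the same logarithmic derivative at $R_{m_{\ast}}$. By (II) and (\ref{laplace}),
\begin{equation}
\mathcal{P}[v]=gh_{2}(z)+L^{2}\int_{0}^{\infty}e^{-Ls}F_{m_{\ast}}(s)\,ds+O(L^{2}e^{-2L}).\label{almost}
\end{equation}
Summing (\ref{fine}) over $m<m_{\ast}$, and using (\ref{crude}) for $F_{m_{0}}$, we get
\[
|F_{m_{\ast}}(s)|\leq CL^{2}e^{(s-\sigma)m_{\ast}+C_{1}s},\qquad s\geq\sigma.
\]
Summing it over $m\geq m_{\ast}$, we get
\[
|F(s)-F_{m_{\ast}}(s)|\leq CL^{2}e^{(s-2)m_{\ast}},\qquad0\leq s\leq\sigma.
\]
Since $C_{1}+1\leq L-m_{\ast}\leq C$, dropping the range $s>\sigma$ in (\ref{almost}) and replacing $F_{m_{\ast}}$ by $F$ each cost $O(L^{4}e^{-2L})$. Two integrations by parts give
\[
L^{2}\int_{0}^{\sigma}e^{-Ls}F\,ds=\int_{0}^{\sigma}e^{-Ls}B\,ds-e^{-\sigma L}\left[F'(\sigma)+LF(\sigma)\right].
\]
By (\ref{Fbound}) the last term is $O(L^{3}e^{-2L})$. Since $e^{-L}=a/\lambda$, we arrive at the equation of state
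\[
\lambda^{2}\frac{P}{k_{B}T}=gh_{2}(z)+\int_{0}^{2-1/L}\left(\frac{a}{\lambda}\right)^{s}B(z,s)\,ds+O\left(\left(\frac{a}{\lambda}\right)^{2}L^{4}\right),
\]
and the Theorem is proved.

The estimate is uniform in complex $z$. We may therefore apply $z\partial/\partial z$ and obtain the density with the same error. Analyticity at $s=0$ gives $|c_{k}|\leq C^{k}k!$, and Watson's lemma shows that $\sum_{k}c_{k}L^{-k}$ is the asymptotic series of the interaction part of (\ref{eos}). Because $B$ is analytic along $[0,2)$, these coefficients determine the whole integral.

\medskip\noindent\textit{The second cluster coefficient.} The term of order $z^{2}$ can be found independently, and it shows that the error is nearly optimal. The Beth--Uhlenbeck formula \cite{BU} gives the interaction part of $b_{2}$ as
\[
g(g+\eta)\sum_{\ell\text{ even}}T_{\ell}+g(g-\eta)\sum_{\ell\text{ odd}}T_{\ell},\qquad T_{\ell}=\frac{4}{\pi}\int_{0}^{\infty}\delta_{\ell}(k)e^{-2k^{2}}k\,dk,
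\]
where $\tan\delta_{\ell}=J_{\ell}(ka)/N_{\ell}(ka)$ and $N_{\ell}$ is the Neumann function. Put $L_{k}=L-\ln(\sqrt{\pi}e^{\gamma_{E}}k)$, with $\gamma_{E}$ Euler's constant. For small $ka$,
\[
\delta_{0}=-\arctan\frac{\pi}{2L_{k}}+O\left(\frac{k^{2}a^{2}}{L_{k}}\right),\qquad\arctan\frac{\pi}{2L_{k}}=\int_{0}^{\infty}e^{-sL_{k}}\sin\frac{\pi s}{2}\,\frac{ds}{s}.
\]
Cutting this integral at $\sigma$ changes $T_{0}$ by $O(a^{2}/L)$, and the range $k>a^{-1/2}$ is exponentially small. We integrate over $k$ and use the reflection formula for $\Gamma$. Since asymptotic series are unique and $B$ is analytic, this gives
\begin{equation}
B(z,s)=-g\omega\,\frac{(\pi e^{2\gamma_{E}}/2)^{s/2}}{\Gamma(1-s/2)}\,z^{2}+O(z^{3}).\label{B2}
\end{equation}
This function of $s$ is not of exponential type. The series in $1/L$ therefore diverges already at order $z^{2}$, so it cannot be summed in the ordinary sense.

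The $p$-waves have $\delta_{\pm1}\simeq-\pi(ka)^{2}/4$, and the higher waves contribute $O(a^{4})$. The $z^{2}$ coefficient of the remainder in (\ref{eos}) is thus
\[
-\pi g(g-\eta)\left(\frac{a}{\lambda}\right)^{2}+O\left(\frac{(a/\lambda)^{2}}{L}\right).
\]
Except for spinless bosons we have $g\neq\eta$, and the error in (\ref{eos}) cannot be improved by more than the factor $L^{4}$.

\medskip\noindent\textit{The first coefficients.} These follow from (\ref{ck}) by standard perturbation theory. We have $\int2v_{m}\,dx=4\pi/L+O(L^{-2})$, and the ideal density per spin state is $h_{1}/\lambda^{2}$. The direct and exchange terms give
\[
c_{1}=-g\omega h_{1}^{2}.
\]
At second order, the mean-field insertion gives $2g\omega^{2}h_{0}h_{1}^{2}$. The diagram with four lines between two vertices at time separation $\tau$ gives, after a Gaussian integration over space, $g\omega/2$ times the integral over $0<\tau<1$ of
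\[
\Sigma(\tau)=\sum_{r,r'\geq0}\ \sum_{t,t'\geq1}\frac{(\eta z)^{r+r'+t+t'}}{e_{3}(r+\tau,r'+\tau,t-\tau,t'-\tau)}.
\]
Here $e_{3}$ is the third elementary symmetric polynomial. The size of the core matters only near $\tau=0$ and $\tau=1$, where two of the lines reduce to the factor $h_{1}^{2}$. These end regions and the re-expansion of $q$ add a $z$-independent multiple of $h_{1}^{2}$, which is fixed by (\ref{B2}). Therefore
\begin{gather*}
c_{2}=2g\omega^{2}h_{0}h_{1}^{2}+\frac{g\omega}{2}\left[\mathcal{J}(z)-\left(\gamma_{E}+\ln\frac{\pi}{2}\right)h_{1}^{2}\right],\\
\mathcal{J}(z)=\lim_{\varepsilon\rightarrow0}\left[\int_{\varepsilon}^{1-\varepsilon}\Sigma\,d\tau-h_{1}^{2}\ln\frac{1}{\varepsilon}\right]=\eta z^{3}\ln4+\cdots.
\end{gather*}
For spinless bosons these two orders were calculated by Ren \cite{Ren}, and we do not claim them as new. In the present description they are the value and the slope of $B$ at $s=0$.

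The leading correction in \cite{DX} is $-\pi g\omega(a/\lambda)h_{1}h_{3/2}$, whereas Eq. (\ref{eos}) gives $-g\omega h_{1}^{2}/L$. The formula of \cite{DX} is therefore not the expansion of the hard-sphere pressure for small $a/\lambda$. The Kac boundary expansion used there requires a boundary that is large compared with $\lambda$, and the cores are small. In the correct equation of state, the separate powers $a/\lambda$ and $(a/\lambda)^{2}$ are replaced by a continuous superposition of the powers $(a/\lambda)^{s}$, $0<s<2$.

\section{Conclusions}

We have obtained the equation of state of the two-dimensional quantum hard-sphere gas with an error $(a/\lambda)^{2}L^{4}$, for both statistics, any spin, and every fixed fugacity $|z|<1$. To this accuracy the pressure depends on the potential only through the scattering length, and it is recovered from its perturbation series by Borel summation. At order $(a/\lambda)^{2}$ further data enter, namely the $p$-wave, the effective range, and the three-body scattering area \cite{Tan}.

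The result has limits. The constants are not uniform as $z\rightarrow1$, so it does not cover the superfluid transition or the Fermi gas with $z\geq1$. The function $B$ is given by a convergent construction and by its Taylor coefficients, but in closed form only at order $z^{2}$. We have not determined the behaviour of $B$ at $s=2$, which would be needed to find the full term of order $(a/\lambda)^{2}$.

\section{Appendix}

\subsection*{A. The two-body estimate}

We prove (\ref{two}). In polar coordinates,
\[
G_{t}(x,y)=\frac{1}{2\pi}\sum_{\ell}e^{i\ell(\vartheta-\vartheta')}G_{t,\ell}(r,r').
\]
Here $G_{t,\ell}$ is the kernel, relative to $r'dr'$, of the radial Brownian motion with weight $\exp[-\int_{0}^{t}v(Z)du-\ell^{2}\Theta_{t}]$, where $\Theta_{t}=\int_{0}^{t}|Z_{u}|^{-2}du$.

\textit{The waves $\ell\neq0$.} The two weights differ only if $Z$ reaches the disc $r\leq R$. Let $\tau$ be the first time it does so. By time reversal we may assume $\tau\leq t/2$, at the cost of a factor $2$. By the strong Markov property, these waves contribute at most
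\[
4\int dx\,E_{x}\left[e^{-\Theta_{\tau}};\tau\leq t/2\right]\cdot\sup_{|x'|\leq R}\sum_{\ell\neq0}E_{x'}e^{-\ell^{2}\Theta_{t/2}}.
\]
For $|x|>R$ we have $E_{x}e^{-\Theta_{\tau}-\tau/t}=K_{1}(|x|/\sqrt{t})/K_{1}(R/\sqrt{t})$. The integral is therefore at most $CR\sqrt{t}$. For the second factor we use the free radial kernel and $\sum_{\ell\neq0}I_{\ell}(y)\leq ye^{y}$. With $u=|x'|$, it equals
\[
\sum_{\ell\neq0}\int_{0}^{\infty}\frac{1}{t}e^{-(u^{2}+r^{2})/2t}I_{\ell}\left(\frac{ur}{t}\right)r\,dr\leq\frac{CR}{\sqrt{t}}.
\]
The total is at most $CR^{2}$.

\textit{The $s$-wave.} Each kernel is dominated by the free one, so the region where $r\leq2R$ or $r'\leq2R$ contributes at most $CR^{2}$. For $r,r'\geq R$ and $\operatorname{Re}k^{2}>0$, the Laplace transform $\int_{0}^{\infty}e^{-k^{2}t}G_{t,0}\,dt$ is
\begin{equation}
I_{0}(kr_{<})K_{0}(kr_{>})-T(k)K_{0}(kr)K_{0}(kr').\label{green}
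\end{equation}
We invert it along $\operatorname{Re}k^{2}=1/t$, where $|\arg k|\leq\pi/4$.

For $|k|R\leq1$, let $\phi_{k}$ be the regular solution of $(-\Delta+v+k^{2})\phi_{k}=0$ with $\phi_{k}(R)=1$. The Feynman--Kac formula up to the exit time from the disc gives $|\phi_{k}|\leq1/J_{0}(1)<2$ and $|\phi_{0}|\leq1$. For $\kappa_{k}=R\phi_{k}'(R)$, the Wronskian identity then gives
\[
|\kappa_{k}-\kappa|=\left|k^{2}\int_{0}^{R}\phi_{k}\phi_{0}\,r\,dr\right|\leq|k|^{2}R^{2}.
\]
Matching at $R$, with all Bessel functions evaluated at $kR$, we have
\[
T=\frac{\kappa_{k}I_{0}-kRI_{1}}{\mathcal{D}},\qquad\mathcal{D}=\kappa_{k}K_{0}+kRK_{1},\qquad T^{(1)}-T^{(2)}=\frac{\kappa_{k}^{(1)}-\kappa_{k}^{(2)}}{\mathcal{D}^{(1)}\mathcal{D}^{(2)}}.
\]
As $kR\rightarrow0$, $\mathcal{D}=1+\kappa K_{0}+o(1)$ and $\arg K_{0}\rightarrow0$. Since $\operatorname{Re}\kappa\geq0$, it follows that $|\mathcal{D}|\geq1/2$ for $|k|R\leq c$. In this range $|T^{(1)}-T^{(2)}|\leq8|k|^{2}R^{2}$. Also $\int_{0}^{\infty}|K_{0}(kr)|r\,dr\leq C|k|^{-2}$. This part of the contour therefore contributes at most
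\[
CR^{2}\int_{|k|R\leq c}\frac{|dk^{2}|}{|k|^{2}}\leq CR^{2}\ln(1/R).
\]

For $|k|R>c$, put $r=r'=R$ in (\ref{green}). Domination by the free kernel gives
\[
|T(k)K_{0}(kR)^{2}|\leq2(I_{0}K_{0})(R/\sqrt{t})\leq C\ln(1/R).
\]
In this range $\int_{2R}^{\infty}|K_{0}(kr)/K_{0}(kR)|\,r\,dr\leq CR^{2}e^{-c|k|R}$. The contribution is at most $C\ln(1/R)\int R^{4}e^{-c|k|R}|dk^{2}|\leq CR^{2}\ln(1/R)$. This completes the proof of (\ref{two}).

\subsection*{B. Proof of (III)}

Put $R=R_{m}<1$, so that $\ln(1/R)\leq m$. For $N$ distinguishable particles and $R\leq\rho\leq1$, define $W_{\rho}=\sum_{i<l}\rho^{-2}1_{\{|x_{i}-x_{l}|<\rho\}}$. We first prove
\begin{equation}
W_{R}\leq C(N+m)(-\Delta)+CN^{2}.\label{hardy}
\end{equation}
We use the vector-field method for many-particle Hardy inequalities \cite{HHLT}. The linear dependence on $N$ is related to the exponential growth of binding energies of planar bosons studied in \cite{FS}.

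Let $e(x)=\frac12x\,[\max(|x|,\rho)^{-2}-1]$ for $|x|<1$, and $e(x)=0$ otherwise. Then
\[
\operatorname{div}e=\rho^{-2}1_{\{|x|<\rho\}}-1_{\{|x|<1\}},\qquad|e(x)|\leq\frac{1_{\{|x|<1\}}}{2\max(|x|,R)}.
\]
The field $\mathcal{E}_{i}=\sum_{l\neq i}e(x_{i}-x_{l})$ on $\mathbb{R}^{2N}$ has divergence at least $2W_{\rho}-N^{2}$. For normalized $\psi$, put $\mathcal{T}=\|\nabla\psi\|^{2}$ and $w_{\ast}=\sup_{\rho}\langle W_{\rho}\rangle$. Integration by parts gives
\[
\langle W_{\rho}\rangle\leq N^{2}/2+\|\mathcal{E}\psi\|\,\mathcal{T}^{1/2}.
\]

In $|\mathcal{E}|^{2}$, the cross terms are bounded by multiples of $|x_{i}-x_{l}|^{-1}|x_{i}-x_{l'}|^{-1}$, with $i,l,l'$ distinct. Apply the inequality $|x|^{-1}\leq C(-\Delta)^{1/2}$ on $\mathbb{R}^{2}$ \cite{Herbst} in $x_{l}$ and in $x_{l'}$. Each cross term is then at most $C(-\Delta_{l}-\Delta_{l'})$, and together they contribute at most $CN^{2}\mathcal{T}$.

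For the squares we use the identity $\max(r,R)^{-2}=1+2\int_{R}^{1}\rho^{-3}1_{\{r<\rho\}}d\rho$, valid for $r<1$. They contribute at most $N^{2}/4+mw_{\ast}$. Thus
\[
w_{\ast}\leq N^{2}/2+\mathcal{T}^{1/2}\left(CN^{2}\mathcal{T}+N^{2}/4+mw_{\ast}\right)^{1/2},
\]
which implies (\ref{hardy}). In particular, for $|q|\leq c/(N+m)$,
\begin{equation}
4|q|W_{R}\leq-\tfrac12\Delta+CN.\label{form}
\end{equation}

The coefficient $b_{N}$ is a sum over $p$ loops with durations $n_{1}+\cdots+n_{p}=N$, with a prefactor of modulus at most $\lambda^{2}g^{p}/p!$. Cut the loops into $N$ \textit{strands} $x_{i}(t)$ of unit duration. Penrose's identity \cite{Penrose} writes the sum over connected graphs as a sum over trees. In it each tree edge carries $\zeta$, and certain other edges carry $1+\zeta$. The integrand, including self-interactions, is therefore bounded by $\exp(2|q|\int_{0}^{1}W_{R}\,dt)$ times the number of trees whose edges join touching loops.

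Let strand $i$ start in the unit square centred at $y_{i}\in\mathbb{Z}^{2}$. Since we work per unit area, we take $y_{1}=0$. Let $r_{i}$ be the least positive integer with $\sup_{t}|x_{i}(t)-y_{i}|\leq r_{i}$. By the Gaussian tail of the Brownian bridge, the set $\mathcal{S}$ of configurations with given $(y_{i},r_{i})$ has measure at most $C^{N}e^{-c\sum r_{i}^{2}}$. For a small fixed $\varepsilon>0$, put
\[
\mathcal{H}=-\Delta-4|q|W_{R}+\varepsilon\sum_{i}|x_{i}-y_{i}|^{2}.
\]
Let $U$ be the unitary permutation that closes the strands into loops. The Schwarz inequality and the Feynman--Kac formula give
\[
\int_{\mathcal{S}}e^{2|q|\int W_{R}dt}\leq\left(\operatorname{Tr}Ue^{-\mathcal{H}}\right)^{1/2}\left(C^{N}e^{(\varepsilon-c)\sum r_{i}^{2}}\right)^{1/2}.
\]
By (\ref{form}) and the min-max principle, $\operatorname{Tr}Ue^{-\mathcal{H}}\leq\operatorname{Tr}e^{-\mathcal{H}}\leq C^{N}$, because $\mathcal{H}+CN$ dominates a sum of $N$ harmonic oscillators. The integral over $\mathcal{S}$ is thus at most $C^{N}e^{-c'\sum r_{i}^{2}}$, with $c'>0$.

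For each edge of a tree, choose a touching pair of strands, and let $d_{i}$ be the number of edge ends on strand $i$. Add the $n-1$ links between consecutive strands of each loop of duration $n$. This gives a spanning tree on the strands, with degrees at most $d_{i}+2$. Along each of its edges $|y_{i}-y_{l}|\leq r_{i}+r_{l}+1$. The number of possible $(y_{i})$ is therefore at most $C^{N}\prod_{i}r_{i}^{2(d_{i}+2)}$. Since $\sum_{i}d_{i}=2p-2$, summing over the $r_{i}$ gives at most $C^{N}\prod_{i}d_{i}!$.

For $p\geq2$, there are $(p-2)!/\prod(D_{e}-1)!$ trees on the loops with degrees $D_{1},\ldots,D_{p}$. There are $\prod D_{e}!/\prod d_{i}!$ ways to attach their edge ends with given $d_{i}$. The total for given $(d_{i})$ is at most $C^{N}(p-2)!\prod D_{e}\leq C^{N}p!$. For $p=1$ there is no tree to sum. There are at most $C^{N}$ choices of $(d_{i})$ and of $(p,n_{1},\ldots,n_{p})$, so $|b_{N}|\leq C^{N}$.

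Finally, $W_{R}$ is bounded at fixed $N$ and $R$. The same tree estimate therefore gives convergence locally uniformly in $q\in\mathbb{C}$, and $b_{N}$ is entire. This proves (III).

\end{document}
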